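\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}
\title{Optimal Super Raman Scattering in an Arbitrary Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atoms in a Dicke state scatter light into one Stokes mode at an enhanced rate. How large can the enhancement be if the state, the positions of the $N$ atoms and the set of Stokes modes are all arbitrary? We prove that with $n_i$ atoms in the initial level and the other $n_f$ in the final level the rate is at most $n_i(1+\mu n_f)$ times that of one atom, where $\mu$ follows from the spectrum of an $N\times N$ matrix. For all $n_i$, $n_f$ and $\mu$ there is a geometry in which this limit is reached. We also determine the best enhancement factor in every geometry up to an additive constant, where earlier bounds left a multiplicative gap. It exceeds that of the best separable state by at most $1/\sqrt{12}$, and for a pencil shaped cloud it approaches one sixteenth of the optical depth. The results hold equally for superradiance.
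\end{abstract}
\maketitle

The cooperative emission predicted by Dicke \cite{Dicke} is strongest in states which carry no mean dipole moment. If $N$ two level atoms couple in the same way to the field and share $n$ excitations symmetrically, they radiate at $n(N-n+1)$ times the rate of one atom. Agarwal \cite{Agarwal} showed that the correlations in such states also enhance a nonlinear process. He considered stimulated Raman scattering from the symmetric state with $n_i$, $n_l$ and $n_f$ atoms in the initial, intermediate and final levels. For the enhancement factor, which is the rate divided by that of $N$ independent atoms in the initial level, he obtained
\begin{equation}\label{source}
\mathcal{E}=n_i(n_f+1)(n_l+1)^2/N .
\end{equation}
This equals $2-2/N$ for a W state of the two lower levels and is of order $N$ when they are equally populated. The calculation refers to a single Stokes mode into which all the atoms scatter in phase.

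Once several modes take part the permutation symmetry is lost, and the largest enhancement factor $\mathcal{E}_{\max}$ is given by the top eigenvalue of an interacting spin problem. For spontaneous emission Rehler and Eberly \cite{Rehler} treated extended samples with a product state approximation. They found a rate $n[1+\mu(N-n)]$, where $\mu$ depends on the shape of the sample. Bounds valid for all states are recent. Mok \emph{et al.} \cite{Mok} proved that $\mathcal{E}_{\max}\le(3g-1)/2$, where $g$ is the decay rate of the brightest single excitation in units of the rate of one atom. Rusconi \emph{et al.} \cite{Rusconi} improved the upper bound and arrived at
\begin{equation}\label{earlier}
\max\{1,\eta g/4\}\le\mathcal{E}_{\max}\le g .
\end{equation}
Here $\eta\le1$ measures the delocalization of that excitation. These bounds show that $\mathcal{E}_{\max}$ scales as the optical depth \cite{Rusconi}, and they were used with product state approximations \cite{Bravyi} to show that the scaling needs no entanglement \cite{Mok}. For large $g$, however, they leave at least a factor of four undetermined. In this letter we ask for the optimum itself. We first treat three atoms, and then derive a sharp limit for any number of atoms and modes. It has the form of the Rehler--Eberly rate but holds for all entangled states. We next locate the optimum in every geometry to within an additive constant, and find how much of it requires entanglement. Finally we evaluate it for a disordered cloud.

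Consider $N$ identical atoms at fixed positions $\vec r_\alpha$. As in Ref.~\cite{Agarwal} they do not interact with each other. The pump $(\omega_+,\vec k_l)$ drives the transition $|i\rangle\to|l\rangle$ and the Stokes field $(\omega_-,\vec k_s)$ drives $|l\rangle\to|f\rangle$, through the operators
\begin{align}
A&=\sum_\alpha e^{i\vec k_l\cdot\vec r_\alpha}|l\rangle_{\alpha\alpha}\langle i| ,\nonumber\\
B&=\sum_\alpha e^{-i\vec k_s\cdot\vec r_\alpha}|f\rangle_{\alpha\alpha}\langle l| .
\end{align}
The second order amplitude has two time orderings. If the pump photon is absorbed first, the energy denominator is $\Delta=E_i+\hbar\omega_+-E_l\ne0$. When $|l\rangle$ is populated the Stokes photon can also be emitted first. The denominator is then $E_l-E_f-\hbar\omega_-$, which equals $-\Delta$ at Raman resonance. The amplitude is therefore proportional to
\begin{equation}\label{amp}
J_s=BA-AB=\sum_\alpha e^{i\varphi_{s\alpha}}\sigma_\alpha ,
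\end{equation}
where $\sigma_\alpha=|f\rangle_{\alpha\alpha}\langle i|$ and $\varphi_{s\alpha}=(\vec k_l-\vec k_s)\cdot\vec r_\alpha$. For symmetric states and equal phases, $BA$ and $AB$ have the matrix elements $(n_l+1)\sqrt{n_i(n_f+1)}$ and $n_l\sqrt{n_i(n_f+1)}$. Equation (\ref{source}) retains only the first. It is thus correct for $n_l=0$, but the factor $(n_l+1)^2$ should be omitted. This kind of cancellation is familiar from two photon transitions of noninteracting atoms \cite{Varada,Muthukrishnan}.

Now let several Stokes modes contribute with weights $w_s\ge0$, $\sum_s w_s=1$. They can be mutually incoherent stimulating beams, or the modes collected by a detector in spontaneous scattering. Summed over the final atomic states, the rate in units of the single atom rate is the mean value of
\begin{align}
\hat R&=\sum_s w_sJ_s^\dag J_s=\sum_{\alpha,\beta}G_{\alpha\beta}\,\sigma_\alpha^\dag\sigma_\beta ,\label{R}\\
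G_{\alpha\beta}&=\sum_s w_s e^{i(\varphi_{s\beta}-\varphi_{s\alpha})} ,\nonumber
\end{align}
and $\mathcal{E}=\langle\hat R\rangle/N$. Our general results use only that $G$ is positive semidefinite with $G_{\alpha\alpha}=1$. We denote its largest and smallest eigenvalues by $g$ and $g'$, and define
\begin{equation}\label{mu}
\mu=(g-g')/N ,\qquad 0\le\mu\le1 .
\end{equation}
We take $N\ge2$, so that a single mode has $\mu=1$. By commuting the operators in (\ref{R}) we can also write
\begin{equation}\label{holes}
\hat R=\hat n_i-\hat n_f+\sum_{\alpha,\beta}G_{\alpha\beta}\,\sigma_\beta\sigma_\alpha^\dag .
\end{equation}

Three atoms already show what to expect. The general normalized state with $n_i=2$ and $n_f=1$ is the W like state $\sum_\alpha x_\alpha^*\sigma_\alpha|i,i,i\rangle$ with $\|x\|=1$. By (\ref{holes}) its rate is $1+x^\dag Gx$, so the best rate is $1+g$. The trace of $G$ is 3, and hence $g+2g'\le3$. This is the same as
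\begin{equation}\label{three}
1+g\le2(1+\mu)=n_i(1+\mu n_f).
\end{equation}
For one mode both sides equal 4, which is the enhancement $4/3$ of Ref.~\cite{Agarwal}. The example is easy because only one atom is in $|f\rangle$. When both levels hold many atoms the eigenvalue problem has dimension $\binom{N}{n_i}$, and we need an argument that avoids solving it.

We now take $N$ arbitrary, with $n_l=0$ for the moment, and write $p=n_i/N$, $q=n_f/N=1-p$. Since $\hat R$ commutes with $\hat n_i$, the best state with these populations satisfies
\begin{equation}\label{eig}
\hat R|\psi\rangle=N\mathcal{E}|\psi\rangle,\qquad \hat n_i|\psi\rangle=Np|\psi\rangle .
\end{equation}
We project these equations on a normalized product state $|\phi\rangle=\bigotimes_\alpha|\phi_\alpha\rangle$ for which $|\langle\phi|\psi\rangle|$ is largest. This is the state that defines the geometric measure of entanglement \cite{Wei}. It is known that $|\psi\rangle$ has no single excitations relative to it \cite{Carteret}, and the analogous reference state for fermions has long been used to express an eigenvalue through double excitations \cite{Nesbet}. The overlap may be very small, but it is not zero, and we rescale $|\psi\rangle$ so that $\langle\phi|\psi\rangle=1$. For each atom we use the orthonormal basis
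\begin{align}
|\phi_\alpha\rangle&=\sqrt{p_\alpha}\,\zeta_\alpha|i\rangle+\sqrt{q_\alpha}\,|f\rangle ,\nonumber\\
|\chi_\alpha\rangle&=\sqrt{q_\alpha}\,\zeta_\alpha|i\rangle-\sqrt{p_\alpha}\,|f\rangle ,\label{basis}
\end{align}
with $p_\alpha+q_\alpha=1$ and $|\zeta_\alpha|=1$. Let $t_\alpha$ be the amplitude obtained from $\langle\phi|\psi\rangle$ on replacing $\langle\phi_\alpha|$ by $\langle\chi_\alpha|$. Let $T_{\alpha\beta}=T_{\beta\alpha}$ be the amplitude with this replacement made for two different atoms, and put $T_{\alpha\alpha}=0$.

For any complex vector $x$ and real $\epsilon$, the product state $\bigotimes_\alpha(\langle\phi_\alpha|+\epsilon x_\alpha\langle\chi_\alpha|)$ cannot have a larger overlap than $\langle\phi|$ after normalization. Therefore
\begin{align}
&\Big|1+\epsilon\sum_\alpha x_\alpha t_\alpha+\frac{\epsilon^2}{2}x^{\mathsf T}Tx+O(\epsilon^3)\Big|^2\nonumber\\
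&\qquad\le\prod_\alpha(1+\epsilon^2|x_\alpha|^2).
\end{align}
The first order in $\epsilon$ gives $t_\alpha=0$. The second order then gives $\mathrm{Re}\,x^{\mathsf T}Tx\le\|x\|^2$. As the overall phase of $x$ is free, $|x^{\mathsf T}Tx|\le\|x\|^2$. We apply this to $x+y$ and $x-y$, whose quadratic forms differ by $4x^{\mathsf T}Ty$, and find $|x^{\mathsf T}Ty|\le(\|x\|^2+\|y\|^2)/2$. On rescaling $x$ and $y$ by reciprocal factors we get
\begin{equation}\label{T}
|x^{\mathsf T}Ty|\le\|x\|\,\|y\|\qquad\text{for all }x,y .
\end{equation}

Let $d_\alpha=\sqrt{p_\alpha q_\alpha}\,\zeta_\alpha$ be the Raman coherence of atom $\alpha$ in $|\phi\rangle$. From (\ref{basis}),
\begin{align}
\langle\phi_\alpha|\sigma_\alpha&=d_\alpha\langle\phi_\alpha|+q_\alpha\zeta_\alpha\langle\chi_\alpha| ,\nonumber\\
\langle\phi_\alpha|\sigma_\alpha^\dag&=d_\alpha^*\langle\phi_\alpha|-p_\alpha\zeta_\alpha^*\langle\chi_\alpha| ,\nonumber\\
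\langle\phi_\alpha|\sigma_\alpha^\dag\sigma_\alpha&=p_\alpha\langle\phi_\alpha|+\sqrt{p_\alpha q_\alpha}\,\langle\chi_\alpha| .
\end{align}
Since $t_\alpha=0$, the projection of (\ref{eig}) on $\langle\phi|$ yields the exact relations $\sum_\alpha p_\alpha=Np$ and
\begin{align}
N\mathcal{E}&=\langle\phi|\hat R|\phi\rangle-\sum_{\alpha,\beta}G_{\alpha\beta}\,p_\alpha\zeta_\alpha^*\,T_{\alpha\beta}\,q_\beta\zeta_\beta ,\label{exact}\\
\langle\phi|\hat R|\phi\rangle&=d^\dag Gd+\sum_\alpha p_\alpha^2 .\label{prod}
\end{align}
In (\ref{prod}) we used $p_\alpha-|d_\alpha|^2=p_\alpha^2$. Because $G$ is positive semidefinite with unit diagonal, we can write $G_{\alpha\beta}=\sum_j U_{j\alpha}^*U_{j\beta}$ with $\sum_j|U_{j\alpha}|^2=1$. The double sum in (\ref{exact}) is then $\sum_j x_j^{\mathsf T}Ty_j$, where $x_{j\alpha}=U_{j\alpha}^*p_\alpha\zeta_\alpha^*$ and $y_{j\alpha}=U_{j\alpha}q_\alpha\zeta_\alpha$. These vectors obey $\sum_j\|x_j\|^2=\sum_\alpha p_\alpha^2$ and $\sum_j\|y_j\|^2=\sum_\alpha q_\alpha^2$. Equation (\ref{T}) and the Schwarz inequality now give
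\begin{equation}\label{key}
N\mathcal{E}\le d^\dag Gd+\sum_\alpha p_\alpha^2+\Big(\sum_\alpha p_\alpha^2\sum_\beta q_\beta^2\Big)^{1/2}.
\end{equation}
The last term, which bounds the effect of all the correlations, does not depend on $G$.

It remains to eliminate the unknown $p_\alpha$. Their mean is $p$, and we call their variance $v=\sum_\alpha(p_\alpha-p)^2/N$. The means of $p_\alpha^2$, $q_\alpha^2$ and $p_\alpha q_\alpha$ are then $p^2+v$, $q^2+v$ and $pq-v$. In particular $d^\dag Gd\le Ng(pq-v)$. Suppose first that $gp>1$ and $gq>1$. We have
\begin{align}
\sqrt{(p^2+v)(q^2+v)}&\le\frac{q}{2p}(p^2+v)+\frac{p}{2q}(q^2+v)\nonumber\\
&=pq-v+\frac{v}{2pq},
\end{align}
so that (\ref{key}) becomes
\begin{equation}
\mathcal{E}\le p+gpq-v\Big(g-\frac{1}{2pq}\Big).
\end{equation}
The bracket is positive, because $2gpq=(gp)q+(gq)p>q+p=1$. Hence
\begin{equation}\label{gbound}
\mathcal{E}\le p+gpq .
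\end{equation}
The two remaining cases are elementary. If $gp\le1$, we replace $G$ in (\ref{R}) by the larger matrix $gI$ and get $\mathcal{E}\le gp=gp^2+gpq\le p+gpq$. If $gq\le1$, the same replacement in (\ref{holes}) gives $\mathcal{E}\le p-q+gq=p+gpq-q(1-gq)$. Thus (\ref{gbound}) always holds.

We can also make use of the smallest eigenvalue. If $g'=1$, then $G=I$ and $\hat R=\hat n_i$. Otherwise $\hat R=g'\hat n_i+(1-g')\hat R'$, where $\hat R'$ is formed with the matrix $(G-g'I)/(1-g')$. This matrix is again positive semidefinite with unit diagonal, and its largest eigenvalue is $N\mu/(1-g')$. Applying (\ref{gbound}) to $\hat R'$, we obtain our main result. \emph{In every geometry, every pure or mixed state with $n_i$ atoms in $|i\rangle$ and $n_f=N-n_i$ atoms in $|f\rangle$ has}
\begin{equation}\label{main}
\mathcal{E}\le n_i(1+\mu n_f)/N .
\end{equation}
Equivalently, $\hat R\le\hat n_i(1+\mu\hat n_f)$ as operators on the space $n_l=0$.

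Atoms in the intermediate level are easily included, since $\hat R$ does not change which atoms are in $|l\rangle$. We apply (\ref{main}) to the submatrix of $G$ that belongs to the other $n_i+n_f$ atoms. Its eigenvalues lie in $[g',g]$ and also in $[0,n_i+n_f]$. Therefore (\ref{main}) holds with $\mu$ replaced by $\min\{1,N\mu/(n_i+n_f)\}$. Moreover an atom in $|l\rangle$ can be replaced by one in $|f\rangle$ without changing $\langle\hat R\rangle$. So we may set $n_l=0$ when we maximize over all states, or over all separable states.

To see how close (\ref{main}) is to the optimum, we introduce
\begin{equation}\label{c}
c=\frac1N\max_{|\zeta_\alpha|=1}\zeta^\dag G\zeta ,\qquad 1\le c\le g .
\end{equation}
This is the largest power per dipole that $N$ classical dipoles of unit amplitude can radiate into the given modes. The bound $c\ge1$ follows by averaging over the phases. Take the Dicke state with the level $|i\rangle_\alpha$ multiplied by the optimal phase $\zeta_\alpha$. It has $\langle\sigma_\alpha^\dag\sigma_\beta\rangle=\zeta_\alpha^*\zeta_\beta\,n_in_f/[N(N-1)]$ for $\alpha\ne\beta$, and so its enhancement factor is
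\begin{equation}\label{dicke}
\mathcal{E}_D=\frac{n_i}{N}\Big(1+\frac{c-1}{N-1}\,n_f\Big).
\end{equation}

A number of special cases follow. Consider an equally spaced chain of ions and $N$ Stokes modes with $\varphi_{s\alpha}=2\pi s\alpha/N$ and $w_s=(1-\mu)/N+\mu\delta_{s0}$. Then $G_{\alpha\beta}=\mu$ for all $\alpha\ne\beta$, so that $c=g=1+(N-1)\mu$ and $g'=1-\mu$. Equations (\ref{main}) and (\ref{dicke}) coincide. Hence \emph{the limit (\ref{main}) cannot be lowered for any values of $n_i$, $n_f$ and $\mu$}. The case $\mu=1$ is Eq.~(\ref{source}) with $n_l=0$.

Next let the chain scatter into $M<N$ equally weighted modes with $\varphi_{s\alpha}=2\pi s\alpha/M$, where $M$ divides $n_i$ and $n_f$. Now $G_{\alpha\beta}$ is 1 if $M$ divides $\alpha-\beta$ and is 0 otherwise, so $g=N/M$ and $\mu=1/M$. A product of $M$ equal Dicke states, one on each of the interleaved subchains, has the rate $n_i(1+n_f/M)$ and is optimal. More generally, any $M<N$ distinct Fourier modes of the chain have $\mu=1/M$ when equally weighted. If the atoms in $|i\rangle$ are regarded as hard core bosons, (\ref{main}) says that these modes together hold at most $n_i(n_f+M)/N$ particles. For $M=1$ this is the limit on condensation found by Tennie, Vedral and Schilling \cite{Tennie}.

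If $c=g$, as happens whenever $G$ is circulant, then (\ref{gbound}) exceeds (\ref{dicke}) by $pq(N-g)/(N-1)$. The optimum is then known to within $1/4$ at every population. Finally, maximizing (\ref{gbound}) over $p$, we find in any geometry
\begin{equation}\label{max}
\mathcal{E}_{\max}\le\frac{(g+1)^2}{4g}.
\end{equation}
Equality holds for the interleaved subchains whenever $g=N/M$ is odd. For large $g$ the right side is $g/4+O(1)$, so the factor of four in (\ref{earlier}) is removed. Since $g\le N$, no state gives an enhancement factor of order $N^2$.

In an irregular sample the brightest mode can be localized, and $c$ can be much smaller than $g$. We now show that it is $c$ which fixes the optimum. Let $\mathcal{E}_{\rm sep}$ be the largest enhancement factor of a separable state. The product state with $p_\alpha=1/2$ and the phases of (\ref{c}) has $\mathcal{E}=(c+1)/4$ by (\ref{prod}). For an upper bound we apply (\ref{key}) to the best of all states. With $\zeta_\alpha$ as in (\ref{basis}), let $\xi_\alpha=\pm\zeta_\alpha$ independently, with probabilities $\frac12\pm\sqrt{p_\alpha q_\alpha}$. The mean of $\xi_\alpha$ is $2d_\alpha$. Averaging the inequality $\xi^\dag G\xi\le Nc$ gives
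\begin{equation}
4d^\dag Gd+\sum_\alpha(1-4p_\alpha q_\alpha)\le Nc .
\end{equation}
We insert this in (\ref{key}), and use $p_\alpha^2\le p_\alpha$ and $q_\alpha^2\le q_\alpha$ under the square root. The result is $\mathcal{E}_{\max}\le(c-1)/4+p+\sqrt{pq}$. As $p+\sqrt{pq}\le(1+\sqrt2)/2$, we have \emph{in every geometry}
\begin{equation}\label{classical}
\frac{c+1}{4}\le\mathcal{E}_{\rm sep}\le\mathcal{E}_{\max}\le\frac{c+1}{4}+\frac{1}{\sqrt2}.
\end{equation}
The optimization over $2^N$ amplitudes thus reduces to one over $N$ classical phases, with an error that does not grow with $N$. For $n_i=\lceil N/2\rceil$ we have $n_in_f\ge N(N-1)/4$, so (\ref{dicke}) is also at least $(c+1)/4$. With suitable phases, the Dicke states of Ref.~\cite{Agarwal} are therefore always within $1/\sqrt2$ of the optimum.

How much of the enhancement needs entanglement? In a product state with a sharp value of $n_i$ each atom is either in $|i\rangle$ or orthogonal to it, so a separable state with sharp $n_i$ has the rate $n_i$. Under this constraint the whole cooperative term is due to entanglement. Without it the atoms can carry a Raman coherence, which is also known to enhance the scattering \cite{Yuan}, and (\ref{key}) shows that entanglement adds very little. Interchanging $p_\alpha$ and $q_\alpha$ leaves $d_\alpha$ unchanged, so (\ref{prod}) gives
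\begin{equation}
N\mathcal{E}_{\rm sep}\ge d^\dag Gd+\sum_\alpha\max(p_\alpha^2,q_\alpha^2).
\end{equation}
We subtract this from (\ref{key}) and use $\sqrt{XY}\le(X+3Y)/\sqrt{12}$. It follows that $N(\mathcal{E}_{\max}-\mathcal{E}_{\rm sep})\le\sum_\alpha\Phi(p_\alpha)$, where
\begin{equation}
\Phi(x)=\min(2x-1,0)+\frac{x^2+3(1-x)^2}{\sqrt{12}} .
\end{equation}
This function is convex on $[0,\frac12]$ and on $[\frac12,1]$, and it has $\Phi(0)<0$ and $\Phi(\frac12)=\Phi(1)=1/\sqrt{12}$. Hence \emph{in every geometry}
\begin{equation}\label{gain}
\mathcal{E}_{\max}-\mathcal{E}_{\rm sep}\le1/\sqrt{12}<0.289 .
\end{equation}
The constant cannot be reduced below $1/4$. Indeed, for $c=g\ge2$, Eq.~(\ref{prod}) gives $\mathcal{E}_{\rm sep}=\max_p(gpq+p^2)=g^2/[4(g-1)]$. By (\ref{max}) the difference is then at most $\frac14-1/[4g(g-1)]$, and this value is attained for a single mode and odd $N=g$.

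As an application we find the constant in the optical depth law of Ref.~\cite{Rusconi} for a pencil shaped cloud. Let the atoms be placed independently and uniformly in a box $D\times D\times L$ with its long axis along $z$, at density $\rho=N/(D^2L)$. Stokes photons of wavelength $\lambda=2\pi/k$ are collected in all directions $\hat\nu$, with the pattern $P(\hat\nu)=3(1+\nu_z^2)/(16\pi)$ of a circular dipole. We define the optical depth as $b=3\lambda^2\rho L/(2\pi)$ and consider the limit
\begin{equation}\label{limit}
\frac{D}{L}\to0,\qquad\frac{D^2}{\lambda L}\to\infty,\qquad\frac{b}{\ln N}\to\infty .
\end{equation}
It implies $kD,kL\to\infty$, and it is realized at fixed density with $D\propto L^{3/4}$, for example. The pump phases change neither $g$ nor $c$, and we drop them. Then $G$ is the Gram matrix of the unit vectors $u_\alpha(\hat\nu)=\sqrt{P(\hat\nu)}\,e^{-ik\hat\nu\cdot\vec r_\alpha}$ in the space of square integrable functions on the sphere.

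To bound $c$ from below we choose $\zeta_\alpha=e^{ikz_\alpha}$. The vectors $\zeta_\alpha u_\alpha$ are independent, and their mean $m$ satisfies
\begin{align}
\|m\|^2=\int d\Omega\,P\,&\mathrm{sinc}^2\frac{kD\nu_x}{2}\,\mathrm{sinc}^2\frac{kD\nu_y}{2}\nonumber\\
&\times\mathrm{sinc}^2\frac{kL(1-\nu_z)}{2}.
\end{align}
This is the diffraction integral that determines the shape factor of Ref.~\cite{Rehler}. On the forward hemisphere put $\vec a=kD(\nu_x,\nu_y)/2$, so that $d\Omega\ge4\,d^2a/(kD)^2$. At fixed $\vec a$ we have $P\to3/(8\pi)$, and the last argument is at most $2La^2/(kD^2)\to0$. Fatou's lemma and $\int\mathrm{sinc}^2x\,dx=\pi$ give
\begin{equation}\label{m}
N\|m\|^2\ge[1-o(1)]\frac{3\lambda^2N}{8\pi D^2}=[1-o(1)]\frac b4 .
\end{equation}
Now $Nc\ge\|\sum_\alpha\zeta_\alpha u_\alpha\|^2$, and the mean square deviation of this sum from $Nm$ is at most $N$. By Chebyshev's inequality, $\sqrt c\ge\sqrt N\|m\|-b^{1/4}$ with probability at least $1-b^{-1/2}$.

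To bound $g$ from above we note that $g=\|Y\|$ with $Y=\sum_\alpha u_\alpha u_\alpha^\dag$. The mean of $Y$ has the norm
\begin{equation}
\bar g=\rho\,\sup_F\int d\Omega\,P(\hat\nu)\,|\tilde F(k\hat\nu)|^2 ,
\end{equation}
where $F$ vanishes outside the box, $\int|F|^2d^3r=1$, and $\tilde F(\vec K)=\int e^{-i\vec K\cdot\vec r}F\,d^3r$. Fix an angle $0<\theta<\pi/2$. For the directions with $|\nu_z|\ge\cos\theta$ we use the variable $\vec\kappa=k(\nu_x,\nu_y)$, with $d\Omega=d^2\kappa/(k^2|\nu_z|)$. Each $\vec\kappa$ belongs to two wave numbers $\pm k_z$, where $k_z=k|\nu_z|$. The Gram matrix of the two functions $e^{\pm ik_zz}$ on $[0,L]$ has norm at most $L+1/k_z$. Therefore
\begin{equation}
\sum_\pm|\tilde F(\vec\kappa,\pm k_z)|^2\le\Big(L+\frac1{k_z}\Big)\int dz\,|F_{\vec\kappa}(z)|^2 ,
\end{equation}
where $F_{\vec\kappa}$ is the transverse Fourier transform of $F$. By Parseval's theorem $\int d^2\kappa\,dz\,|F_{\vec\kappa}|^2=4\pi^2$. Every other direction has $|\nu_x|$ or $|\nu_y|$ at least $\sin\theta/\sqrt2$. For these we repeat the argument along $x$ or $y$, where the Gram matrix has norm at most $2D$. Adding the three contributions and using $P\le3/(8\pi)$, we get
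\begin{equation}
\bar g\le\frac b4\Big[\frac1{\cos\theta}+\frac1{kL\cos^2\theta}+\frac{4\sqrt2\,D}{L\sin\theta}\Big].
\end{equation}
We take the limit (\ref{limit}) and then let $\theta\to0$. The mean of $Y$ is at least $Nmm^\dag$, so together with (\ref{m}) this shows that $\bar g/b\to1/4$.

The fluctuations of $Y$ are controlled by the matrix Chernoff inequality with intrinsic dimension, Theorem 7.2.1 of Ref.~\cite{Tropp}. For a sum $Y$ of independent positive semidefinite matrices of norm at most 1, whose mean has trace $N$ and norm $\bar g$, it states that for $\epsilon\ge1/\bar g$
\begin{equation}
\mathrm{Prob}\{\|Y\|>(1+\epsilon)\bar g\}\le\frac{2N}{\bar g}\Big[\frac{e^\epsilon}{(1+\epsilon)^{1+\epsilon}}\Big]^{\bar g}.
\end{equation}
The bound does not involve the dimension, so it carries over to our $Y$ by projection on subspaces of increasing finite dimension. For fixed $\epsilon>0$ it tends to zero, since $b/\ln N\to\infty$. As $c\le g$, both $c/b$ and $g/b$ tend to $1/4$ in probability. Equation (\ref{classical}) now gives
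\begin{equation}\label{cloud}
\mathcal{E}_{\max}/b\to1/16\qquad\text{in probability}.
\end{equation}
For fixed fractions $p$ and $q=1-p$, Eqs.~(\ref{gbound}) and (\ref{dicke}) show in the same way that the optimal $\mathcal{E}/b$ tends to $pq/4$.

We close with some extensions and open questions. Only the form (\ref{R}) of the rate has entered the proofs. They therefore apply to any process whose amplitude is a sum of single atom transitions $|i\rangle\to|f\rangle$ of equal strength, and in particular to the spontaneous emission studied in Refs.~\cite{Mok,Rusconi}. They also constrain the dynamics. For Markovian decay at the single atom rate $\gamma$, with any Hamiltonian that conserves the populations, $y=\langle\hat n_f\rangle$ obeys $\dot y=\gamma\langle\hat R\rangle$. The right side of (\ref{main}) is concave in $n_f$, so $\dot y\le\gamma(N-y)(1+\mu y)$. If all atoms start in $|i\rangle$, integration gives
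\begin{equation}
y(t)\le N\,\frac{e^{(1+\mu N)\gamma t}-1}{e^{(1+\mu N)\gamma t}+\mu N}.
\end{equation}
The Rehler--Eberly solution, with $\mu$ taken from (\ref{mu}), is thus a rigorous limit on the mean number of photons emitted up to any time. We have not determined the best constant in (\ref{gain}), which lies between $1/4$ and $1/\sqrt{12}$, nor have we evaluated $c$ for clouds of other shapes. Finally, interactions between the atoms can spoil the cancellation that leads to (\ref{amp}) \cite{Varada}. It would be interesting to know how far they allow a populated intermediate level to raise the Raman rate above the limits found here.

\end{document}
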